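\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\title{Equipoints of beta distributions and matrix cube constants for general $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove two conjectures of Helton, Klep, McCullough and Schweighofer about the equipoint $e_{s,t}$ of a beta distribution: Simmons' inequality $e_{s,t}\le s/(s+t)$ holds for all real $s\ge t>0$, and the distribution function at the equipoint increases with $s$ when $s+t$ is fixed. We also show that $e_{s,t}\ge (s+\frac16)/(s+t+\frac13)$. The constant $\frac16$ is optimal, and it improves the known bound even for integer parameters. As applications, we compute the Ben-Tal--Nemirovski matrix cube constant for every $\beta>0$ and every dimension, and the best constant for dilating complex $d\times d$ contractions to commuting normal contractions.
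\end{abstract}

\section{Introduction}

Toss a biased coin $s+t$ times. For exactly one value of the bias, getting more than $s$ heads is as likely as getting fewer than $s$. This value makes sense for non-integer $s$ and $t$ as well, through the regularized incomplete beta function
\[
I_x(s,t)=\frac{\Gamma(s+t)}{\Gamma(s)\Gamma(t)}\int_0^x u^{s-1}(1-u)^{t-1}\,du~.
\]

\begin{definition}\label{defe}
For real $s,t>0$, the equipoint $e_{s,t}$ is the unique $x\in(0,1)$ such that
\[
I_x(s,t+1)+I_x(s+1,t)=1~.
\]
\end{definition}

\noindent\textbf{Equipoint Problem (EP).} Let $s\ge t>0$ be real, and let $n=s+t$.
\begin{itemize}
\item[1.] Is it always true that $e_{s,t}\le s/n$?
\item[2.] For fixed $n$, is $\Phi(s):=I_{e_{s,n-s}}(s,n-s+1)$ strictly increasing on $[n/2,n)$?
\item[3.] For which $c\ge0$ is $(s+c)/(n+2c)$ a lower, or an upper, bound on $e_{s,t}$ for all such $s$ and $t$?
\end{itemize}

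Helton, Klep, McCullough and Schweighofer \cite[Section 1.8]{HKMS} conjectured that the answers to Questions 1 and 2 are affirmative. We prove both conjectures. We also answer Question 3: one has a lower bound exactly when $c\ge1/6$, and an upper bound exactly when $c=0$. The three questions are linked, since our answer to Question 2 needs both the upper bound and a lower bound stronger than the one previously known.

The \textbf{EP} comes from semidefinite optimization. Ben-Tal and Nemirovski \cite{BtN} bounded the error of a tractable relaxation of the NP-hard matrix cube problem by a constant which is the case $\beta=1$ of the following definition.

\begin{definition}\label{deftheta}
Let $\beta>0$, let $d\ge2$ be an integer, and let $(Q_1,\ldots,Q_d)$ have the Dirichlet distribution with all parameters equal to $\beta/2$. Set
\[
\frac{1}{\vartheta_\beta(d)}=\min\Big\{\E\Big|\sum_{i=1}^d h_iQ_i\Big|~:~h\in\mathbb{R}^d,~\sum_{i=1}^d|h_i|=d\Big\}~.
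\]
\end{definition}

For $\beta=1,2,4$, the $Q_i$ are the squared moduli of the entries in one column of a Haar orthogonal, unitary or symplectic matrix. Once the signs of the $h_i$ are fixed, the best $h$ is determined by an equipoint. Question 2 then decides between the possible sign patterns.

\subsection{Simmons' theorem and the matrix cube: previous work}

For integers $s$ and $t$, the inequality in Question 1 is a theorem of Simmons \cite{Sim}; see also Perrin and Redside \cite{PR}. To evaluate $\vartheta_1(d)$, the authors of \cite{HKMS} extended it to $s,t\in\frac12\mathbb{N}$. For half-integer parameters they also proved the one-step inequality $\Phi(s)\le\Phi(s+1)$, and for real parameters they proved the lower bound with $c=1$.

The same memoir identifies $\vartheta_1(d)$ as the best constant for dilating real symmetric $d\times d$ contractions to commuting self-adjoint contractions. For arbitrary complex contractions and commuting normal dilations it gives the upper bound $\sqrt2\,\vartheta_1(2d)$ \cite[Section 1.7]{HKMS}. Complex versions of the matrix cube problem were studied by Ben-Tal, Nemirovski and Roos \cite{BNR} and, in the Hermitian case, by Bluhm and Nechita \cite{BN}.

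There is a parallel literature on medians. Chen and Rubin \cite{CR} bounded the median of the gamma distribution, and Kerman \cite{Ker} proposed the approximation $(s-\frac13)/(n-\frac23)$ for that of the beta distribution. Recent expansions and bounds for the latter are due to Elezovi\'c \cite{Ele} and Lyon \cite{Lyon}. Kerman's formula at $(s+\frac12,t+\frac12)$ makes $c=\frac16$ the natural guess for large parameters. Our bound holds for all parameters.

We begin by pairing points of equal density on the two sides of a mode. This device is classical; it appears in the work of Szeg\H{o} \cite{Sz} and Watson \cite{Wat} on Ramanujan's question about $e^n$. For the equipoint, the two sides turn out to be described by two cubic polynomials. The main step is to join these cubics by a path along which the derivative can be estimated from both sides.

Section \ref{inc} collects the facts we need about incomplete beta functions. In Section \ref{main} we prove the basic estimate (Subsection \ref{gen}), answer Questions 1 and 3 (Subsection \ref{bounds}) and Question 2 (Subsection \ref{mono}), and compute the matrix cube constants (Subsection \ref{cube}). Section \ref{num} gives a few numerical values.

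\section{Incomplete beta functions}\label{inc}

Fix $s,t>0$, and write $n=s+t$ and $\mu=s/n$. For $x\in[0,1]$, let
\[
U(x)=I_x(s+1,t)~,\qquad L(x)=1-I_x(s,t+1)~,\qquad
K(x)=\frac{\Gamma(n+1)\,x^s(1-x)^t}{\Gamma(s+1)\Gamma(t+1)}~.
\]
For integer parameters these are the probabilities of more than $s$, fewer than $s$, and exactly $s$ heads. In general $U(0)=L(1)=0$, and
\begin{equation}\label{der}
U'(x)=\frac{tK(x)}{1-x}~,\qquad L'(x)=-\frac{sK(x)}{x}~,\qquad K'(x)=\frac{s-nx}{x(1-x)}\,K(x)~.
\end{equation}
The three derivatives add up to $0$, so $U+L+K=1$. The function $K$ increases on $[0,\mu]$ and decreases on $[\mu,1]$. The function $U-L$ is strictly increasing, and its zero is $e_{s,t}$. We put
\[
\kappa(s,t)=K(e_{s,t})=1-2U(e_{s,t})=1-2L(e_{s,t})~.
\]
The substitution $x\mapsto1-x$ gives $e_{t,s}=1-e_{s,t}$ and $\kappa(t,s)=\kappa(s,t)$. In particular $e_{s,s}=1/2$. The function in Question 2 is
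\begin{equation}\label{phik}
\Phi(s)=1-L(e_{s,t})=\frac{1+\kappa(s,t)}{2}~,\qquad t=n-s~.
\end{equation}

The connection with Definition \ref{deftheta} is the following variational property, found in \cite{HKMS} in the setting $\beta=1$.

\begin{proposition}\label{var}
Let $X$ have the $\mathrm{Beta}(s,t)$ distribution. For all $p,q\ge0$,
\[
\E\,|pX-q(1-X)|~\ge~\kappa(s,t)\,\frac{ps+qt}{n}~,
\]
and equality holds when $q/(p+q)=e_{s,t}$.
\end{proposition}

\begin{proof}
Let $S=\operatorname{sign}(X-e_{s,t})$. Multiplying the beta density by $x$ or by $1-x$ raises one of its parameters by $1$. Hence
\[
\E[XS]=\frac sn\big(1-2U(e_{s,t})\big)~,\qquad -\E[(1-X)S]=\frac tn\big(1-2L(e_{s,t})\big)~.
\]
Now take expectations in $|pX-q(1-X)|\ge(pX-q(1-X))S$. The two sides agree when $q/(p+q)=e_{s,t}$.
\end{proof}

We will also use the digamma function $\psi=\Gamma'/\Gamma$. By convexity, for $z>0$,
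\[
\psi'(z+1)=\sum_{j\ge1}\frac1{(z+j)^2}<\int_{1/2}^\infty\frac{du}{(z+u)^2}=\frac1{z+1/2}~.
\]
Integrating, we get
\begin{equation}\label{digamma}
\psi(s+1)-\psi(t+1)<\log\frac{s+1/2}{t+1/2}\qquad\mbox{for }s>t>0~.
\end{equation}

\section{Equipoints}\label{main}

In Subsections \ref{gen}--\ref{mono} we assume that $s>t>0$, and we write
\[
a=\frac1s~,\qquad b=\frac1t~,\qquad \sigma=a+b=\frac{n}{st}~.
\]
Thus $0<a<b$.

\subsection{The two tails at the mean}\label{gen}

Our first goal is to estimate $U(\mu)-L(\mu)$. On each side of $\mu$ we use the variable
\[
y=\log\frac{K(\mu)}{K(x)}\in(0,\infty)~,\qquad dy=-\frac{s-nx}{x(1-x)}\,dx~.
\]
For $0<x<\mu$, let $w=\sigma tx/(s-nx)$, which increases from $0$ to $\infty$. By \eqref{der},
\begin{equation}\label{Uw}
U(\mu)=\int_0^\mu\frac{tK(x)}{1-x}\,dx=\frac{K(\mu)}{\sigma}\int_0^\infty e^{-y}\,w\,dy~.
\end{equation}
To express $w$ through $y$, note that
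\[
w=\frac{nx}{s(s-nx)}~,\quad w+a=\frac1{s-nx}~,\quad w+\sigma=\frac{n(1-x)}{t(s-nx)}~,\quad
\frac{dw}{dx}=\frac{n}{(s-nx)^2}~.
\]
These give $dy=-\sigma\,dw/\big(w(w+a)(w+\sigma)\big)$. Since $y\to0$ as $w\to\infty$,
\begin{equation}\label{yw}
y=\sigma\int_w^\infty\frac{dv}{v(v+a)(v+\sigma)}~.
\end{equation}
Interchanging $s$ with $t$ and $x$ with $1-x$ shows that $L(\mu)$ is also given by the right hand side of \eqref{Uw}, with $a$ replaced by $b$ in \eqref{yw}.

We now interpolate between the two cubics. For $a\le r\le b$, let
\[
P_r(v)=v^3+(\sigma+r)v^2+\sigma\lambda_r v~,\qquad \lambda_r=r-\frac{(r-a)(b-r)}{3\sigma}~.
\]
Then $P_a(v)=v(v+a)(v+\sigma)$ and $P_b(v)=v(v+b)(v+\sigma)$. Since $0\le(r-a)(b-r)<r\sigma$,
\begin{equation}\label{lam}
\tfrac23\,r<\lambda_r\le r~.
\end{equation}
The quadratic term in $\lambda_r$ is chosen so that $\sigma\,d\lambda_r/dr=\frac23(\sigma+r)$. With primes denoting derivatives in $v$, this says that
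\begin{equation}\label{key}
\partial_rP_r(v)=\tfrac13\big(P_r'(v)-\sigma\lambda_r\big)~.
\end{equation}

The polynomial $P_r$ is positive on $(0,\infty)$, and $1/P_r$ is integrable at $\infty$ but not at $0$. For each $y>0$ there is therefore a unique $w_r(y)>0$ with
\begin{equation}\label{defw}
y=\sigma\int_{w_r(y)}^\infty\frac{dv}{P_r(v)}~,
\end{equation}
and it is smooth in $(r,y)$. Differentiate \eqref{defw} in $r$ and use \eqref{key}. With $w=w_r(y)$, we find
\begin{equation}\label{dw}
\partial_rw_r(y)=-P_r(w)\int_w^\infty\frac{\partial_rP_r(v)}{P_r(v)^2}\,dv=-\frac{1-\chi_r(y)}{3}~,
\end{equation}
where
\[
\chi_r(y)=\sigma\lambda_r\,P_r(w)\int_w^\infty\frac{dv}{P_r(v)^2}~.
\]

\begin{lemma}\label{chi}
For $a\le r\le b$ and $y>0$,
\[
1-e^{-\lambda_ry/4}\le\chi_r(y)<1\qquad\mbox{and}\qquad\chi_r(y)\le\lambda_ry~.
\]
\end{lemma}

\begin{proof}
We drop the index $r$. Since $P'>\sigma\lambda$ on $(0,\infty)$,
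\[
\chi(y)<P(w)\int_w^\infty\frac{P'(v)}{P(v)^2}\,dv=1~.
\]
By \eqref{defw}, $dw/dy=-P(w)/\sigma$. The substitution $v=w(\eta)$ then gives
\begin{equation}\label{chiy}
\chi(y)=\lambda\int_0^y\frac{P(w(y))}{P(w(\eta))}\,d\eta~.
\end{equation}
As $P$ increases and $w$ decreases, the integrand is at most $1$. Hence $\chi(y)\le\lambda y$.

For the lower bound, consider the polynomial $2PP''-(P')^2+\sigma^2\lambda^2$. It vanishes at $0$, and its derivative is $2PP'''=12P$. It is therefore positive on $(0,\infty)$, where it follows that
\[
\frac1P<\frac{2P''}{(P')^2-\sigma^2\lambda^2}~.
\]
Insert this in \eqref{defw}, and put $\theta=P'(w(y))/\sigma>\lambda$. We obtain
\[
y<\frac1\lambda\log\frac{\theta+\lambda}{\theta-\lambda}~,\qquad\mbox{that is,}\qquad
\theta<\lambda\coth\frac{\lambda y}{2}~.
\]
The logarithmic derivative of $P(w(y))$ with respect to $y$ is $-\theta$. Thus $P(w(y))\sinh^2(\lambda y/2)$ increases with $y$, and \eqref{chiy} yields
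\begin{equation}\label{sinh}
\chi(y)\ge\frac{\lambda}{\sinh^2(\lambda y/2)}\int_0^y\sinh^2\frac{\lambda\eta}{2}\,d\eta~.
\end{equation}
Finally, let $z=e^{-\lambda\eta/4}\in(0,1)$, so that $\coth(\lambda\eta/2)=(1+z^4)/(1-z^4)$. Then
\[
\frac{d}{d\eta}\Big[(1-z)\sinh^2\frac{\lambda\eta}{2}\Big]
=\lambda\Big[\frac z4+\frac{1+z^4}{1+z+z^2+z^3}\Big]\sinh^2\frac{\lambda\eta}{2}~.
\]
The bracket on the right is at most $1$, because
\[
1-\frac{1+z^4}{1+z+z^2+z^3}=\frac{z+z^2+z^3-z^4}{1+z+z^2+z^3}\ge\frac z4~.
\]
Integrating over $0<\eta<y$ shows that the right hand side of \eqref{sinh} is at least $1-e^{-\lambda y/4}$.
\end{proof}

By \eqref{Uw}, its counterpart for $L(\mu)$, and \eqref{dw},
\[
D:=\frac{\sigma\big(U(\mu)-L(\mu)\big)}{K(\mu)}
=\int_0^\infty e^{-y}\big(w_a(y)-w_b(y)\big)dy
=\frac13\int_a^b\!\int_0^\infty e^{-y}\big(1-\chi_r(y)\big)\,dy\,dr~.
\]
By Lemma \ref{chi}, the inner integral is positive and lies between $1-\lambda_r$ and $(1+\lambda_r/4)^{-1}$. By \eqref{lam}, the first of these is at least $1-b$, and the second is less than $(1+r/6)^{-1}$. Integration in $r$ proves the basic estimate.

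\begin{proposition}\label{D}
For all real $s>t>0$,
\[
0<D<2\log\frac{1+b/6}{1+a/6}~,\qquad\mbox{and}\qquad D\ge\frac{(b-a)(1-b)}{3}~.
\]
\end{proposition}

\subsection{Sharp bounds and asymptotics}\label{bounds}

Since $D>0$, the increasing function $U-L$ is positive at $\mu$. Hence $e_{s,t}<\mu$, which answers Question 1.

For Question 3, let $x_c=(s+c)/(n+2c)$. As $c$ runs from $0$ to $\infty$, this point decreases strictly from $\mu$ towards $1/2$. Put
\[
M(x)=\big(s(1-x)+tx\big)K(x)~,\qquad\mbox{so that}\qquad M(\mu)=\frac{2K(\mu)}{\sigma}~.
\]
By \eqref{der},
\begin{equation}\label{shift}
U(x_c)-L(x_c)=\frac{K(\mu)}{\sigma}\,D-\int_{x_c}^\mu\frac{M(x)\,dx}{x(1-x)}~,
\qquad\mbox{and}\qquad \int_{x_c}^\mu\frac{dx}{x(1-x)}=\log\frac{1+cb}{1+ca}~.
\end{equation}

\begin{lemma}\label{M}
If $0\le c\le1/2$, then $M$ is decreasing on $[x_c,1]$.
\end{lemma}

\begin{proof}
We have
\[
\frac{M'(x)}{M(x)}=\frac{s(1-x)-tx}{x(1-x)}-\frac{s-t}{s(1-x)+tx}~.
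\]
With $\rho=x/(1-x)$, this has the sign of $s^2-t^2\rho^2-(s-t)\rho$, a decreasing function of $\rho>0$. At $x=x_c$ we have $\rho=(s+c)/(t+c)$, and the last expression equals
\[
\frac{s-t}{(t+c)^2}\Big[c(2st+cn)-(st+cn+c^2)\Big]~.
\]
This is negative for $0\le c\le1/2$.
\end{proof}

Take $c=1/6$ in \eqref{shift}. By Lemma \ref{M}, $M\ge M(\mu)$ on the interval of integration. Proposition \ref{D} then gives
\[
U(x_{1/6})-L(x_{1/6})\le\frac{K(\mu)}{\sigma}\Big(D-2\log\frac{1+b/6}{1+a/6}\Big)<0~.
\]
So $e_{s,t}>x_{1/6}$, and we have proved our first main result.

\begin{theorem}\label{simmons}
For all real $s>t>0$,
\[
\frac{s+\frac16}{s+t+\frac13}~<~e_{s,t}~<~\frac{s}{s+t}~.
\]
For $s=t$ all three quantities equal $1/2$.
\end{theorem}

Equivalently, $e_{s,t}=x_c$ for a unique $c=c(s,t)\in(0,1/6)$. The following two regimes show that neither end of this interval can be moved.

\begin{itemize}
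\item[\textbf{Regime 1:}] $t\to\infty$, with $s>t$ arbitrary. Let $c=c(s,t)$. On $[x_c,\mu]$ we have $K(x)\le K(\mu)$ and
\[
s(1-x)+tx\le\frac{2st+cn}{n+2c}\le\frac{2+c\sigma}{\sigma}~.
\]
The logarithm in \eqref{shift} is at most $c(b-a)$, and $U(x_c)=L(x_c)$. Hence $D\le c(2+c\sigma)(b-a)$. Comparing with the last bound in Proposition \ref{D}, and using $c<1/6$ and $\sigma<2b$, we get $(1-b)/3<2c+b/18$. Therefore, for all $s>t>0$,
\[
\frac16-\frac{7}{36\,t}<c(s,t)<\frac16~.
\]
In particular $c(s,t)\to1/6$ as $t\to\infty$, uniformly in $s$.

\item[\textbf{Regime 2:}] $t\to0$, with $s$ fixed. For every fixed $x<1$ we have $U(x)\to0$ and $L(x)\to1-x^s>0$. Hence $e_{s,t}\to1$, and
\[
c(s,t)=\frac{s-ne_{s,t}}{2e_{s,t}-1}\to0~.
\]
\end{itemize}

This completes the answer to Question 3.

\begin{corollary}
Let $c\ge0$. The inequality $e_{s,t}\ge(s+c)/(s+t+2c)$ holds for all $s\ge t>0$ if and only if $c\ge1/6$. The same is true if $s$ and $t$ are restricted to integers. The reverse inequality holds for all real $s\ge t>0$ if and only if $c=0$.
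\end{corollary}

\subsection{Monotonicity}\label{mono}

Now fix $n$, and let $s$ vary in $(n/2,n)$ with $t=n-s$. We regard $U$, $L$ and $K$ as functions of $(x,s)$, and denote partial derivatives by subscripts. Two of these derivatives have a definite sign at the equipoint.

First, if $X$ has the $\mathrm{Beta}(s+1,n-s)$ distribution, differentiation of its density gives, for $0<x<1$,
\begin{equation}\label{Us}
U_s=\operatorname{Cov}\Big(\mathbf{1}_{\{X\le x\}},~\log\frac{X}{1-X}\Big)<0~.
\end{equation}
The sign holds because the first variable is a nonconstant nonincreasing function of $X$, and the second is strictly increasing.

Second, Theorem \ref{simmons} gives $e_{s,t}>x_{1/6}>x_{1/2}$. By \eqref{digamma}, at $x=e_{s,t}$ we therefore have
\begin{equation}\label{Ks}
\frac{K_s}{K}=\log\frac{x}{1-x}-\psi(s+1)+\psi(t+1)>0~.
\end{equation}

By the implicit function theorem, $x(s)=e_{s,n-s}$ is smooth on $(0,n)$. Along this curve $1-\Phi=U=L$, so
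\[
-\Phi'(s)=U_s+\frac{tK}{1-x}\,x'(s)=L_s-\frac{sK}{x}\,x'(s)~.
\]
Multiply the first expression by $s(1-x)$ and the second by $tx$, and add. The terms with $x'(s)$ cancel. Since $L_s=-U_s-K_s$, what remains is
\[
\Phi'(s)=\frac{(s-nx)(-U_s)+tx\,K_s}{s(1-x)+tx}~,\qquad x=e_{s,t}~.
\]
The upper bound in Theorem \ref{simmons} says that $s-nx>0$. By \eqref{Us} and \eqref{Ks}, both terms in the numerator are positive. In view of \eqref{phik}, this answers Question 2.

\begin{theorem}\label{monotone}
For every real $n>0$, the functions $\Phi(s)$ and $\kappa(s,n-s)$ are strictly increasing on $[n/2,n)$.
\end{theorem}

\begin{remark}
The lower bound with $c=1$ from \cite{HKMS} does not imply \eqref{Ks}, since $\psi(s+1)-\psi(t+1)>\log\frac{s+1}{t+1}$.
\end{remark}

\subsection{Matrix cube constants}\label{cube}

We return to Definition \ref{deftheta}, and reduce it to two-valued vectors as in \cite{HKMS}. Suppose that $h_1,\ldots,h_k\ge0$ and $h_{k+1},\ldots,h_d<0$. The function $h\mapsto\E|\sum h_iQ_i|$ is convex and symmetric. Averaging $h$ within each of the two groups thus preserves $\sum|h_i|$ and does not increase the expectation. So we may take $h=(p,\ldots,p,-q,\ldots,-q)$, with $p,q\ge0$ and $kp+(d-k)q=d$.

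If $k=0$ or $k=d$, the expectation is $1$. Otherwise $Q_1+\cdots+Q_k$ has the $\mathrm{Beta}(s,t)$ distribution with $s=\beta k/2$ and $t=\beta(d-k)/2$, and the constraint reads $ps+qt=n$. By Proposition \ref{var}, the minimum over $p$ and $q$ is $\kappa(s,t)<1$. The sum $n=\beta d/2$ does not depend on $k$. By Theorem \ref{monotone} and the symmetry of $\kappa$, the most even split is the best one.

\begin{theorem}\label{theta}
For every $\beta>0$ and $d\ge2$,
\[
\frac1{\vartheta_\beta(d)}=\frac{\Gamma(s+t+1)}{\Gamma(s+1)\Gamma(t+1)}\,e_{s,t}^{\,s}\,(1-e_{s,t})^t~,
\qquad s=\frac\beta2\Big\lceil\frac d2\Big\rceil~,\quad t=\frac\beta2\Big\lfloor\frac d2\Big\rfloor~.
\]
\end{theorem}

For $\beta=1$ this agrees with \cite[Theorem 1.2]{HKMS}. The formula can be made more explicit according to the parity of $d$.

\begin{itemize}
\item[\textbf{Case 1:}] $d$ even. Here $e_{s,t}=1/2$, and the duplication formula gives
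\[
\vartheta_\beta(d)=\frac{\sqrt\pi~\Gamma\big(1+\frac{\beta d}{4}\big)}{\Gamma\big(\frac12+\frac{\beta d}{4}\big)}~.
\]
\item[\textbf{Case 2:}] $d$ odd. Since $K$ increases on $[0,\mu]$, Theorem \ref{simmons} gives, for the parameters $s$ and $t$ of Theorem \ref{theta},
\[
K\Big(\frac12+\frac{3\beta}{6\beta d+4}\Big)<\frac1{\vartheta_\beta(d)}<K\Big(\frac12+\frac1{2d}\Big)~.
\]
\end{itemize}

For $\beta=2$, the same constant governs matrices that are not Hermitian. The proof adapts the averaging and duality arguments used for symmetric matrices in \cite{BtN,HKMS}. The additional step is that \eqref{allB} below passes from Hermitian to general matrices with no loss.

\begin{corollary}\label{dil}
Let $d\ge2$. Then $\vartheta_2(d)$ is the smallest constant $C>0$ with the following property: for any finitely many complex $d\times d$ contractions $X_j$, there are commuting normal contractions $N_j$ on a Hilbert space $\mathcal H$, and an isometry $V:\mathbb{C}^d\to\mathcal H$, such that $X_j=C\,V^*N_jV$ for all $j$.
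\end{corollary}

\begin{proof}
Let $\xi$ be uniform on the unit sphere of $\mathbb{C}^d$, and let $\|\cdot\|_1$ be the trace norm. We claim that every complex $d\times d$ matrix $B$ satisfies
\begin{equation}\label{allB}
\|B\|_1\le d\,\vartheta_2(d)\,\E|\xi^*B\xi|~.
\end{equation}
For Hermitian $B$ this is Definition \ref{deftheta}. For general $B$, let $H_\phi$ be the Hermitian part of $e^{i\phi}B$. For every vector $v$,
\[
|v^*Bv|=\frac14\int_0^{2\pi}|v^*H_\phi v|\,d\phi~.
\]
Choose a unitary $W$ with $\tr(BW)=\|B\|_1$, and an orthonormal basis $v_1,\ldots,v_d$ of eigenvectors of $W$. Then
\[
\|B\|_1\le\sum_j|v_j^*Bv_j|\le\frac14\int_0^{2\pi}\|H_\phi\|_1\,d\phi
\le\frac{d\,\vartheta_2(d)}{4}\int_0^{2\pi}\E|\xi^*H_\phi\xi|\,d\phi~,
\]
which is \eqref{allB}.

Let $\mathcal H$ be the $L^2$ space of the sphere, and define an isometry by $(Vv)(\xi)=\sqrt d\,\xi^*v$. The operators $N_g$ of multiplication by functions $g$ with $|g|\le1$ are commuting normal contractions, and $V^*N_gV=d\,\E[g(\xi)\xi\xi^*]$. These matrices form a compact convex set. For the pairing $\operatorname{Re}\tr(BX)$, its support function is $d\,\E|\xi^*B\xi|$, while that of the set of contractions is $\|B\|_1$. By \eqref{allB}, the first set contains $X/\vartheta_2(d)$ for every contraction $X$. So $C=\vartheta_2(d)$ has the stated property.

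Conversely, suppose that $C$ has the property. Let $H\ne0$ be Hermitian with equality in \eqref{allB}. Let $H_1,\ldots,H_m$ be conjugates of $H$ by independent Haar unitaries, and let $X_j=\operatorname{sign}H_j$. Compressing the joint spectral measure of the corresponding $N_j$, we can write
\[
X_j=C\int z_j\,R(z)\,d\nu(z)~.
\]
Here $\nu$ is a positive measure of mass $d$ on the closed unit polydisc, and each $R(z)$ is positive semidefinite with trace $1$. Each $R(z)$ is an average of rank one projections, so
\[
\|H\|_1=\frac1m\sum_{j=1}^m\tr(H_jX_j)\le C\,d\,\max_{\|v\|=1}\frac1m\sum_{j=1}^m|v^*H_jv|~.
\]
The functions $v\mapsto|v^*H_jv|$ are uniformly Lipschitz on the sphere. By the law of large numbers, the maximum tends almost surely to $\E|\xi^*H\xi|$ as $m\to\infty$. Hence $C\ge\vartheta_2(d)$.
\end{proof}

For even $d$ we have $\vartheta_2(d)=\vartheta_1(2d)$. In that case Corollary \ref{dil} improves the bound of \cite[Section 1.7]{HKMS} by exactly the factor $\sqrt2$.

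\section{Numerical Examples}\label{num}

For the parameters below, Definition \ref{defe} reduces to a polynomial equation for $x=e_{s,t}$. The table compares its root with the two bounds of Theorem \ref{simmons}. None of the proofs relies on these values.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|ccc|c}
$(s,t)$ & equation & lower & $e_{s,t}$ & upper & $\kappa(s,t)$\\ \hline
$(1,\frac13)$ & $4\zeta+2\zeta^4=3$, \ $x=1-\zeta^3$ & 0.7000 & 0.7165 & 0.7500 & 0.6276\\
$(\frac43,1)$ & $7\zeta^4-\zeta^7=3$, \ $x=\zeta^3$ & 0.5625 & 0.5641 & 0.5714 & 0.4741\\
$(2,1)$ & $3x^2-x^3=1$ & 0.6500 & 0.6527 & 0.6667 & 0.4439\\
$(3,1)$ & $4x^3-2x^4=1$ & 0.7308 & 0.7336 & 0.7500 & 0.4207\\
$(3,2)$ & $10x^3-10x^4+2x^5=1$ & 0.5938 & 0.5943 & 0.6000 & 0.3455
\end{tabular}
\end{center}

The lower bound is close even for small parameters. At $(s,t)=(2,1)$ its error is below $0.003$, whereas the bound with $c=1$ gives $0.6$. The value $\kappa(3,1)$ exceeds $\kappa(2,2)=3/8$, as Theorem \ref{monotone} requires. By Theorem \ref{theta}, the second, third and fifth rows give $\vartheta_{2/3}(7)\approx2.11$, $\vartheta_2(3)\approx2.25$ and $\vartheta_2(5)\approx2.89$.

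\end{document}
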